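\documentstyle[preprint,aps]{revtex}

\begin{document}
\title{The rigid rotor model of cold collisions at arbitrary well depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

The rigid rotor and vibrating diatom models of a nonreactive atom-molecule
collision are compared analytically, with no restriction on the well depth.
At any energy below the vibrational threshold, the error in each elastic or
spin-changing $K$-matrix element is bounded by rigid rotor integrals, except
for a set of vibrational frequencies whose length is also bounded. At zero
energy, when the potential is scaled by a factor $\lambda$ with a Lorentzian
distribution, the ratio of the scattering length to $\lambda$ is exactly
Lorentzian in both models. The distance between the two distributions is
controlled by the ratio of the van der Waals energy, rather than the well
depth, to the vibrational quantum. It {\it decreases} as $\lambda^{-1/2}$
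when the well is deepened, and its leading coefficient is obtained exactly.
Both models tend to the Gribakin-Flambaum distribution, which is derived for
any number of coupled channels without assuming random phases.

\end{abstract}

\narrowtext

Collisions with atoms are used to cool molecules, both in helium buffer
gases \cite{Weinstein} and in ultracold mixtures \cite{Son}. The
close-coupling calculations that guide these experiments are expensive, and
many of them leave out the vibration of the molecule. Moreover, the potential
energy surface is rarely known well enough to fix the scattering length. It
is therefore customary to multiply the potential by a factor $\lambda$ and to
report how the results are distributed when $\lambda$ varies
\cite{Janssen,MKT19}. One would like to know what the neglect of vibration
costs, both for a given potential and for such an ensemble.

Volpi and Bohn \cite{VB} addressed the question numerically for He - O$_2$.
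They concluded that the rigid rotor is accurate as long as the well depth
stays below the vibrational excitation energy $\Delta$, and suggested that
for deeper wells the discrepancies can be removed by adjusting $\lambda$.
Morita, K\l os, and Tscherbul \cite{MKT20} later treated Li + CaH, whose well
is several vibrational quanta deep. They needed 14 vibrational states to
converge the cross sections, and found a resonance that scaling did not
recover in a truncated basis. Yet the statistical properties were little
affected by vibration, in line with the insensitivity to basis size observed
in Ref. \cite{MKT19}. These are findings for particular systems. The classic
rigorous bounds on the effect of omitted channels \cite{Hahn,Sugar,Gerber}
require the energy to lie below the levels supported by those channels, or
else information on the individual levels.

The distribution of the scattering length has a history of its own. For one
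channel, the semiclassical formula of Gribakin and Flambaum \cite{GF} implies
a Lorentzian whose center and half width are equal. Bohn and Wang \cite{BW}
extended this law to coupled channels by assuming uniformly distributed
quantum defects and leaving out closed channels. A recent study \cite{dense}
finds a Lorentzian across dense spectra of Feshbach resonances, with
parameters that take the Gribakin-Flambaum value on average over potentials.

In this paper we remove the restriction on the depth. We first bound the
error of the rigid rotor in every elastic and inelastic amplitude, however
many vibrational resonances there are [Eq. (\ref{Kbound})]. We then bound the
distance between the zero-energy distributions of the two models
[Eqs. (\ref{post}) and (\ref{prior})]. Finally we find their common limit for
deep wells, and the exact rate at which they approach each other
[Eqs. (\ref{law}) and (\ref{sharp})]. No assumption of weak coupling or of
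chaos is made, and all results are analytical.

We use units in which $\hbar^2/2\mu=1$, where $\mu$ is the atom-molecule
reduced mass. For fixed total angular momentum and parity, the channels
$|c\rangle$ are eigenstates of the molecule, fine structure included, coupled
to partial waves $L_c$. Their thresholds $E_c\ge0$ are measured from the
ground level. The Hamiltonian is
\begin{equation}
\label{H}
H=-{d^2\over dR^2}+M(R)+\lambda V(R),\qquad
M={\rm diag}\left[E_c+{L_c(L_c+1)\over R^2}\right],
\end{equation}
acting on radial functions with $\psi(0)=0$. The symbols
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to channel space at fixed
$R$, and integrals run over $(0,\infty)$ unless otherwise indicated.

The basis may be finite or infinite, provided that finitely many thresholds
lie below any given energy. This is the case when the bond length is confined
to a finite interval. The real symmetric matrix $V(R)$ is bounded and
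piecewise continuous, and $R^6V(R)\to-W$ in norm as $R\to\infty$, with $W$
bounded below by a positive constant. There are then constants $R_1$ and
$C_\pm>0$ such that
\begin{equation}
\label{tail}
-C_+/R^6\le V(R)\le -C_-/R^6\qquad {\rm for}\ R\ge R_1 .
\end{equation}
Inside $R_1$ the sign, size, anisotropy, and bond-length dependence of $V$
are arbitrary.

Let $P$ project on the $v=0$ channels, let $Q=1-P$, and let $\Delta>0$ be the
lowest threshold in $Q$. By the rigid rotor (superscript rr) we mean the
model restricted to $P$. Its potential $PVP$ is the vibrational average,
which is known to be preferable to the potential at the equilibrium bond
length \cite{Jeziorska}. We return to the latter choice below. The coupling
that the rigid rotor neglects is $U=QVP$.

Our main device is to replace an average over a real parameter by a
calculation at a complex value of it, as is done for the energy in the
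nuclear optical model \cite{Brown,Mello}. Let ${\cal L}_z$ be the Lorentzian
probability distribution with center ${\rm Re}\,z$ and half width
$|{\rm Im}\,z|$. Let $F$ be analytic for ${\rm Im}\,z>0$, with
${\rm Im}\,F\le0$, and let it extend continuously with real values to an open
part $A$ of the real axis. Then for every open set $O$ of real numbers
\begin{equation}
\label{Lowner}
{\cal L}_z\{x\in A:\ F(x)\in O\}\le{\cal L}_{F(z)}(O).
\end{equation}
Indeed, the right side is harmonic in $z$, lies between 0 and 1, and tends to
1 at each point of the set on the left, so that (\ref{Lowner}) follows from
Poisson's formula. If $A$ is the whole axis apart from isolated points, both
sides are probability measures and are therefore equal. This is L\"owner's
lemma \cite{Lowner}. Its consequences for Lorentzian laws, and its relation
to Boole's identity, are discussed in Refs. \cite{Letac,AW}.

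We begin with individual amplitudes. Fix a real $\lambda$ and an energy $E>0$
different from the $v=0$ thresholds. Assume that at this energy the rigid
rotor has neither a bound state nor a pole of its $K$ matrix. Its
standing-wave solutions $\psi_i^{\rm rr}$ behave in open channel $j$ as
$k_j^{-1/2}(\delta_{ji}\sin\phi_j+K^{\rm rr}_{ji}\cos\phi_j)$, with
$\phi_j=k_jR-L_j\pi/2$. In a deep well no bound on $K-K^{\rm rr}$ can hold
for every vibrational frequency, since a vibrationally excited level may fall
at $E$. We therefore shift all the thresholds in $Q$ together, keeping $V$
fixed, and regard $\Delta$ as a variable. Our first result is that, for each
pair $i,j$ and every $w>0$,
\begin{equation}
\label{Kbound}
|K_{ij}-K_{ij}^{\rm rr}|\le{\sqrt{\Omega_i\Omega_j}\over w},\qquad
\Omega_i=\lambda^2\int|U\psi_i^{\rm rr}|^2\,dR,
\end{equation}
{\it for all $\Delta>E$ outside a set of total length at most $4w$}.

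To prove it, take a real vector $n$ and put
$\psi^{\rm rr}=\sum n_i\psi_i^{\rm rr}$, $g=\lambda U\psi^{\rm rr}$, and
$\Omega=\int|g|^2dR$. The corresponding solution of the vibrating model is
$\psi^{\rm rr}+\xi$, where $(H-E)\xi=-g$. At large $R$ the function $\xi$ has
only cosine terms in the open channels and decays in the others. We pose the
same problem for ${\rm Im}\,\Delta>0$. The flux
${\rm Im}\langle\xi,\xi'\rangle$ vanishes at both ends, so
\begin{equation}
\label{flux}
{\rm Im}\,\Delta\int|Q\xi|^2dR={\rm Im}\int\langle g,\xi\rangle\,dR .
\end{equation}
A solution of the homogeneous problem thus has $Q\xi=0$. It then solves the
homogeneous rigid rotor problem, and vanishes by assumption. Since the
Lippmann-Schwinger kernel is compact, the analytic Fredholm theorem shows
that $\xi$ exists, is analytic for ${\rm Im}\,\Delta>0$, and is meromorphic
across the half line $\Delta>E$, where it is real. The Wronskian of $\xi$
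with $\psi^{\rm rr}$ gives
\begin{equation}
F(\Delta)\equiv n^T(K-K^{\rm rr})n=-\int\langle g,\xi\rangle\,dR .
\end{equation}
As $g=Qg$, Eq. (\ref{flux}) and the Schwarz inequality imply
${\rm Im}\,F\le0$ and $|F|\le\Omega/{\rm Im}\,\Delta$.

Now apply (\ref{Lowner}) with $z=ih$ and $O=\{|x|>t\}$. For large $h$ the
right side is at most $2|F|/[\pi(t-|F|)]$. We multiply by $\pi h$ and let
$h\to\infty$, so that $\pi h{\cal L}_{ih}$ increases to ordinary length. The
set where $|F|>t$ therefore has length at most $2\Omega/t$. In other words,
$|F|\le\Omega/w$ outside a set of length at most $2w$, which settles the case
$i=j$. For $i\ne j$ we may assume $\Omega_i\Omega_j>0$, since otherwise
$K_{ij}=K^{\rm rr}_{ij}$. We use the two vectors whose only nonzero entries
are $n_i=\Omega_i^{-1/2}$ and $n_j=\pm\Omega_j^{-1/2}$. They satisfy
$\Omega_++\Omega_-=4$ and
$F_+-F_-=4(K_{ij}-K^{\rm rr}_{ij})/\sqrt{\Omega_i\Omega_j}$, and
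(\ref{Kbound}) follows.

With $w$ a fixed fraction of $\Delta$, the bound is of second order in the
coupling, as a perturbative estimate would be. It holds, however, to all
orders, and the number of vibrational resonances does not enter. The two
channels appear through separate factors, so a centrifugal barrier that
suppresses a spin flip suppresses the bound on its error as well.

We turn to the scaling of the potential, with $\Delta$ fixed at its physical
value and $E=0$. Let $e$ be the unit vector of the $s$-wave entrance channel.
Other channels may share its threshold, as does the $d$ wave responsible for
spin flips in O$_2$. We write $\psi=Re+\chi$, where $\chi(0)=0$ and $\chi$
has finite norm with respect to the scalar product
\begin{equation}
\label{norm}
(\xi,\chi)=\int\left[\langle\xi',\chi'\rangle+
\langle\xi,M\chi\rangle\right]dR,\qquad \|\chi\|^2=(\chi,\chi).
\end{equation}
The Schwarz inequality gives $|\chi(R)|^2\le R\|\chi\|^2$. Because
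$\int dR/R$ diverges at both ends, $|\chi||\chi'|$ tends to zero along
suitable sequences $R\to0$ and $R\to\infty$. This disposes of the boundary
terms in the Green identities below. The scattering length is
$a=-\chi_e(\infty)=\lambda\int R\langle e,V\psi\rangle dR$.

Let $\lambda$ be distributed according to ${\cal L}_z$, with
$z=|z|e^{i\alpha}$ and $0<\alpha<\pi$. For a narrow distribution, $\alpha$ is
the relative uncertainty of the potential. Our second result is that
$f=a/\lambda$ {\it has exactly the distribution} ${\cal L}_{f(z)}$ in the
vibrating model, and ${\cal L}_{f^{\rm rr}(z)}$ in the rigid one.
Furthermore, let $d$ be the total variation distance, that is, the largest
difference between the probabilities that the two models assign to any set of
values of $a/\lambda$. Then
\begin{equation}
\label{post}
d\le\epsilon\equiv
{|z|^2\int|U\psi^{\rm rr}|^2\,dR\over
\Delta\,\sin^2\alpha\,\|\chi^{\rm rr}\|^2},
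\end{equation}
where $\psi^{\rm rr}=Re+\chi^{\rm rr}$ is evaluated at $\lambda=z$. A single
rigid rotor calculation with a complex scaling factor thus yields the whole
distribution, together with a bound on the effect of vibration.

For the proof, define an operator $T$ and a vector $y$ by
$(\xi,T\chi)=\int\langle\xi,V\chi\rangle dR$ and
$(\xi,y)=\int R\langle\xi,Ve\rangle dR$. Both are real, and $y\ne0$ by
(\ref{tail}). The operator $T$ is self-adjoint. It is also compact, because
$\int R\|V\|dR$ converges and the thresholds have no finite accumulation
point. The Schr\"odinger equation at $\lambda=z$ becomes
\begin{equation}
\label{resolvent}
\chi=-Dy,\qquad D=(z^{-1}+T)^{-1},\qquad \|D\|\le|z|/\sin\alpha ,
\end{equation}
so that
\begin{equation}
\label{f}
f(z)=\int R^2V_{ee}\,dR-(y,Dy),\qquad
{\rm Im}\,f(z)=-{\sin\alpha\over|z|}\|\chi\|^2<0 .
\end{equation}
The sign is definite even though $V$ may have a repulsive core. On the real
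axis $f$ is real apart from isolated poles, and (\ref{Lowner}) gives the
Lorentzian law. The same argument applies to the rigid rotor.

To compare the models, note that $P$ and $Q$ are orthogonal projectors for
the product (\ref{norm}). The rigid rotor equation says that the residual
$\rho=y+(z^{-1}+T)\chi^{\rm rr}$ obeys $P\rho=0$. Hence
$(\xi,\rho)=\int\langle\xi,U\psi^{\rm rr}\rangle dR$, and since $M\ge\Delta$
on $Q$,
\begin{equation}
\label{rho}
\|\rho\|^2\le{1\over\Delta}\int|U\psi^{\rm rr}|^2dR,\qquad
\chi-\chi^{\rm rr}=-D\rho .
\end{equation}
The operator $D$ is symmetric for the bilinear form
$[\xi,\chi]=(\xi^*,\chi)$, and $[\chi^{\rm rr},\rho]=0$. Therefore
\begin{equation}
\label{diff}
f-f^{\rm rr}=-[y,D\rho]=[\chi,\rho]=-[\rho,D\rho],
\end{equation}
and Eqs. (\ref{resolvent})--(\ref{rho}) give
$|f-f^{\rm rr}|\le\epsilon\,|{\rm Im}\,f^{\rm rr}|$.

The distance between two Lorentzians is known \cite{Nielsen}:
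\begin{equation}
\label{TV}
d={2\over\pi}\arcsin q,\qquad
q={|f-f^{\rm rr}|\over|f-(f^{\rm rr})^*|}.
\end{equation}
To see this, map the half plane onto a disk so that the two distributions
become the uniform one and the Poisson kernel of the point $q$. The kernel is
the larger on the arc $\cos\vartheta>q$, to which they give the weights
$\pi^{-1}\arccos q$ and $1-\pi^{-1}\arccos q$. For $\epsilon<1$ we conclude
that $d\le q\le\epsilon/(2-\epsilon)\le\epsilon$. For $\epsilon\ge1$,
Eq. (\ref{post}) is trivial.

The factor $|z|^2$ in (\ref{post}) might suggest that the error grows with
the depth. We now show that it does not. Let $\beta=(|z|C_-)^{1/4}$ be the
van der Waals length, so that $\beta^{-2}$ is the van der Waals energy.
Choose $\eta$ such that $\|U(R)\|\le\eta C_-/R^6$ for $R\ge R_1$, and put
$I=\int_0^{2R_1}R\|U\|^2dR$. If $0<\alpha\le\pi/2$ and $\beta\ge10R_1$, then
\begin{equation}
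\label{prior}
d\le\epsilon\le{C\over\alpha^2\Delta}\left[{\eta^2\over\alpha^3\beta^2}
+|z|^2I\exp\left(-{\alpha\beta^2\over9R_1^2}\right)\right],
\end{equation}
where $C$ is a pure number, independent of the potential and of the basis.
The short-range coupling appears only in the exponentially small term. At
fixed $\alpha$ we have $d=O(|z|^{-1/2})$, and $d$ still tends to zero if
$\alpha$ shrinks more slowly than $|z|^{-1/10}$.

The physical reason is that at complex $\lambda$ the attractive tail absorbs
the incident wave before it reaches the well. The proof is an exponential
decay estimate in the spirit of Agmon \cite{Agmon}, with one extra step
needed because the repulsive core amplifies the wave. We drop the label rr
during this proof, put $s=\sin(\alpha/2)$ and $\kappa=\beta^2/R^3$, and
define
\begin{equation}
X(R)=\int_0^R\left[|\psi'|^2+\langle\psi,M\psi\rangle\right]dR',\qquad
Y(R)=|z|\int_0^R\langle\psi,V\psi\rangle\,dR' .
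\end{equation}
Note that $|\psi(R)|^2\le RX(R)$. Green's identity gives
$Z\equiv\langle\psi,\psi'\rangle=X+e^{i\alpha}Y$, whence
\begin{equation}
\label{Z}
|Z|^2=(1-s^2)(X+Y)^2+s^2(X-Y)^2 .
\end{equation}
For $R\ge R_1$ we have $X'\ge|\psi'|^2$ and $-Y'\ge\kappa^2|\psi|^2$, so that
$-X'Y'\ge\kappa^2|Z|^2$.

First, $Y(2R_1)\le0$. Otherwise both $Y$ and $X$ would be positive on
$[R_1,2R_1]$, and there we would have
\begin{equation}
{d\over dR}\arctan\sqrt{X\over Y}={X'Y-XY'\over2\sqrt{XY}\,(X+Y)}
\ge{\kappa|Z|\over X+Y}\ge{\kappa\over\sqrt2}.
\end{equation}
The right side integrates to $3\beta^2/(8\sqrt2R_1^2)>\pi/2$, which is
impossible. For $R\ge2R_1$ the function $G=X-Y$ therefore satisfies $G\ge X$,
and $G'\ge2\kappa|Z|\ge2s\kappa G$. Integration gives
\begin{equation}
\label{decay}
G(R)\le G(\beta)\exp[-s(\beta^2/R^2-1)],\qquad 2R_1\le R\le\beta .
\end{equation}

Second, we compare $G(\beta)$ with $\|\chi\|^2$. By (\ref{Z}),
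$G=2X-(X+Y)\le2X+\sqrt2|\psi||\psi'|$. We average this over $[\beta,2\beta]$,
where $G$ is increasing, and use the Schwarz inequality to find
\begin{equation}
\label{Gbeta}
G(\beta)\le(2+\sqrt3)X(2\beta)\le(2+\sqrt3)(\sqrt{2\beta}+\|\chi\|)^2 .
\end{equation}
Suppose that $\|\chi\|^2\le\beta/20$. Then $|\psi|\ge R/2$ for $R\ge\beta/5$,
and so $G(\beta)\ge\int_{\beta/5}^\beta\kappa^2|\psi|^2dR\ge31\beta/3$. But
(\ref{Gbeta}) would give $G(\beta)<10.1\beta$. Hence $\|\chi\|^2>\beta/20$,
and (\ref{Gbeta}) yields $G(\beta)\le201\|\chi\|^2$.

Third, we split the numerator of (\ref{post}) at $2R_1$ and at $\beta$. In
the inner range $|\psi|^2\le RG(2R_1)$. In the middle range
$|zU\psi|^2\le\eta^2\kappa^2G'$, and we integrate by parts using
(\ref{decay}) and $u=\beta^2/R^2$. In the outer range
$|\psi|^2\le2R^2+2R\|\chi\|^2$. The three contributions are
\begin{eqnarray}
\int_0^{2R_1}|zU\psi|^2dR&\le&
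|z|^2I\,G(\beta)\,e^{s}\exp(-s\beta^2/4R_1^2),\nonumber\\
\int_{2R_1}^\beta|zU\psi|^2dR&\le&{\eta^2G(\beta)\over\beta^2}
\left[1+3\int_1^\infty u^2e^{-s(u-1)}du\right]
\le{13\eta^2G(\beta)\over s^3\beta^2},\label{three}\\
\int_\beta^\infty|zU\psi|^2dR&\le&{\eta^2\over\beta^2}
\left[{2\beta\over9}+{\|\chi\|^2\over5}\right]
\le{5\eta^2\|\chi\|^2\over\beta^2}.\nonumber
\end{eqnarray}
Since $s\ge0.45\alpha$ and $\sin\alpha\ge2\alpha/\pi$, this proves
(\ref{prior}).

For deep wells the distribution itself can be found, and the ensemble need
not be Lorentzian. Let $\lambda=\Lambda\zeta$, where $\zeta$ has any fixed
probability density on the positive axis, for instance the uniform one within
5\% of unity. Our third result is that in both models
\begin{equation}
\label{law}
\lim_{\Lambda\to\infty}{\rm Prob}\left({a\over\lambda^{1/4}}<t\right)
={1\over2}+{1\over\pi}\arctan{t-\bar a\over\bar a},
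\end{equation}
with the same $\bar a$. To define $\bar a$, let $W_0$ be the block of $W$ in
the channels with $E_c=0$. Then $\sqrt2\,\bar a>0$ is the scattering length
of the {\it repulsive} potential $W_0/R^6$ in those channels alone. If there
is only one such channel, with $W_0=C_6$, this gives the Gribakin-Flambaum
length $\bar a=2\pi C_6^{1/4}/\Gamma(1/4)^2$.

We first take $\zeta$ fixed in the upper half plane and $z=\Lambda\zeta$. The
function $\theta=\min(R,\beta)e$ has $\|\theta\|^2=\beta$, and
$(1+zT)(\chi+\theta)=\theta-z(y-T\theta)$. For $\beta\ge R_1$ we have
$\|y-T\theta\|\le\int_\beta^\infty R^{3/2}\|V\|dR\le C_+\beta^{-7/2}$.
Consequently, in either model,
\begin{equation}
\label{apriori}
\|\chi+\theta\|\le(1+C_+/C_-)\sqrt\beta/\sin\alpha .
\end{equation}
Now set $R=\Lambda^{1/4}x$, and let $\psi_\Lambda$, $\chi_\Lambda$, and
$a_\Lambda$ denote $\psi$, $\chi$, and $a$ divided by $\Lambda^{1/4}$. The
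coupled equations keep the form (\ref{H}), with thresholds $\Lambda^{1/2}E_c$
and potential $\zeta V_\Lambda$, where
$V_\Lambda(x)=\Lambda^{3/2}V(\Lambda^{1/4}x)\to-W/x^6$.

By (\ref{apriori}) the rescaled norm of $\chi_\Lambda$ stays bounded. Its
components with $E_c>0$ therefore tend to zero in $L^2$. The other components
are finite in number and equicontinuous, and converge locally uniformly along
a subsequence. The limit $\psi_\infty=xe+\chi_\infty$ has
$\|\chi_\infty\|<\infty$ and solves
\begin{equation}
\label{limit}
\left[-{d^2\over dx^2}+{L(L+1)\over x^2}-{\zeta W_0\over x^6}\right]
\psi_\infty=0 .
\end{equation}
This solution is unique: for the difference $\xi$ of two of them, the
imaginary part of Green's identity gives
$\int\langle\xi,W_0\xi\rangle x^{-6}dx=0$. The whole family thus converges.
The second derivative of the $e$ component of $\chi_\Lambda$ is $O(x^{-5})$
at large $x$, uniformly in $\Lambda$. Hence $a_\Lambda(\zeta)$ also
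converges, to the scattering length $a_\infty(\zeta)$ of (\ref{limit}).

To evaluate $a_\infty$, consider the form
$\|\xi\|^2-\zeta\int\langle\xi,W_0\xi\rangle x^{-6}dx$ on the functions for
which both terms are finite. Up to a phase factor it is coercive whenever
$\zeta\notin[0,\infty)$. The Lax-Milgram theorem then supplies a unique
solution $\max(x-1,0)e+\xi$ of (\ref{limit}), analytic in this cut plane,
which coincides with $\psi_\infty$ for ${\rm Im}\,\zeta>0$. For negative
$\zeta$, a rescaling of $x$ gives $a_\infty=\sqrt2\,\bar a(-\zeta)^{1/4}$.
Continuation to the upper half plane yields
\begin{equation}
\label{ainf}
a_\infty(\zeta)=\bar a(1-i)\zeta^{1/4}.
\end{equation}
For one channel this is the familiar scattering length of a perfectly
absorbing core \cite{IJ}.

It remains to return to real $\zeta$. For $t>0$ the functions
$\exp(-ita_\Lambda/\zeta)$ are analytic and bounded by 1 in the upper half
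plane, by (\ref{f}). Their convergence there is the convergence of all
Lorentzian averages of their boundary values. Lorentzians span a dense
subspace of $L^1$, so for every integrable $p$
\begin{equation}
\int_0^\infty p(\zeta)\,e^{-ita_\Lambda/\zeta}\,d\zeta\to
\int_0^\infty p(\zeta)\exp[-t\bar a(1+i)\zeta^{-3/4}]\,d\zeta .
\end{equation}
Take for $p$ the density of $\zeta$ multiplied by $e^{iu\zeta}$, with $u$
real; negative $t$ follows by conjugation. The joint characteristic function
of $(\zeta,a_\Lambda/\zeta)$ then converges to that of
$(\zeta,\zeta^{-3/4}\tilde a)$, where $\tilde a$ is independent of $\zeta$
and is Lorentzian with center and half width $\bar a$. Since
$a/\lambda^{1/4}=\zeta^{3/4}(a_\Lambda/\zeta)$, Eq. (\ref{law}) follows.

This proof applies to any model of the form (\ref{H}). Truncating the basis
leaves (\ref{law}) unchanged as long as the channels with $E_c=0$ are kept. A
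rotor frozen at its equilibrium bond length, as in Ref. \cite{VB}, obeys the
same law with its own constant $\bar a'$. The fine-tuning that this model
needs in order to reproduce the limiting distribution is therefore
$\lambda\to(\bar a/\bar a')^4\lambda$. It is fixed by the dispersion
coefficients and involves no fit.

Finally, the power $|z|^{-1/2}$ in (\ref{prior}) cannot be improved. Suppose
that $e$ is the only channel with $E_c=0$, as for a $^1\Sigma$ molecule in
its rotational ground state. Then, for fixed $0<\alpha\le\pi/2$ and
$|z|\to\infty$,
\begin{equation}
\label{sharp}
d={315\over512\,\sin[(\pi+3\alpha)/4]}\sum_{c\in Q}
\left({W_{ce}\over C_6}\right)^2{E_6\over E_c}+o(|z|^{-1/2}),
\qquad E_6=(|z|C_6)^{-1/2}.
\end{equation}

To derive this we use the rescaled variables, with $U_\Lambda=QV_\Lambda P$
and $\varphi_\Lambda=\Lambda^{1/2}Q\psi_\Lambda$. Equation (\ref{diff}) reads
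\begin{equation}
\label{diff2}
\Lambda^{1/2}(a_\Lambda-a_\Lambda^{\rm rr})=
\zeta\int\varphi_\Lambda^T\,U_\Lambda\psi_\Lambda^{\rm rr}\,dx .
\end{equation}
The factor $U_\Lambda\psi_\Lambda^{\rm rr}$ converges to $-QW\psi_\infty/x^6$
strongly in $L^2$. On compact intervals this was shown above. The estimates
(\ref{three}), restricted to small or to large $R/\beta$, show that the two
ends contribute uniformly little. By (\ref{resolvent}) and (\ref{rho}), the
$L^2$ norm of $\varphi_\Lambda$ is at most $|\zeta|/(\Delta\sin\alpha)$ times
that of $U_\Lambda\psi_\Lambda^{\rm rr}$, and so is bounded. Testing the
equation for a channel $c\in Q$ against a smooth function of compact support
identifies its weak limit, $\varphi_c=\zeta(W\psi_\infty)_c/(E_cx^6)$. Thus,
for any number of threshold channels,
\begin{equation}
\label{general}
\Lambda^{1/2}(a_\Lambda-a_\Lambda^{\rm rr})\to
-\zeta^2\sum_{c\in Q}{1\over E_c}\int{(W\psi_\infty)_c^2\over x^{12}}\,dx .
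\end{equation}

With one threshold channel and $b=(-\zeta C_6)^{1/4}$, the solution of
(\ref{limit}) is expressed by a modified Bessel function,
\begin{equation}
\psi_\infty={\sqrt{2bx}\over\Gamma(1/4)}\,
K_{1/4}\left({b^2\over2x^2}\right),\qquad
a_\infty={2\sqrt2\,\pi b\over\Gamma(1/4)^2}.
\end{equation}
The tabulated integral \cite{GR}
\begin{equation}
\int u^4K_{1/4}(u)^2du={1\over6}\Gamma(11/4)\Gamma(5/2)^2\Gamma(9/4)
={315\sqrt2\,\pi^2\over8192}
\end{equation}
gives $\int\psi_\infty^2x^{-12}dx=315\pi a_\infty/(512b^{10})$. Hence
$|f-f^{\rm rr}|/|f|$ equals, to leading order, $315\pi/512$ times the sum in
(\ref{sharp}). By (\ref{ainf}), $|{\rm Im}\,f|/|f|\to\sin[(\pi+3\alpha)/4]$,
and substitution in (\ref{TV}) proves (\ref{sharp}).

The two energy scales that may be compared with $\Delta$ are very different.
In the model of Ref. \cite{VB} at $\lambda=90$, the well depth is about 1.7
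times $\Delta=2175$ K. Taking $C_6\approx10$ a.u. as a representative value,
the van der Waals energy is instead $E_6\approx0.01$ K, or
$5\times10^{-6}\Delta$. Equation (\ref{sharp}) is, however, a limit at fixed
$\alpha$. For a given system and a narrow range of $\lambda$, the bound to
use is (\ref{post}), which always holds.

In conclusion, the error of the rigid rotor model can be controlled at any
well depth. Each elastic or spin-changing amplitude obeys (\ref{Kbound})
outside a set of vibrational frequencies of bounded length. For the
distribution of the scattering length the relevant small parameter is
$E_6/\Delta$, and the model becomes exact as the potential is scaled up.

These results have limits. Equation (\ref{Kbound}) does not tell whether the
frequency of a particular molecule lies in the exceptional set. The agreement
of distributions has been proved for elastic scattering at the lowest
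threshold. We do not claim it for spin-changing rates, and it says nothing
about the positions of individual resonances, which can require the full
calculation \cite{MKT20}. Collisions in which atoms are exchanged, such as
A + A$_2$, lie outside the model (\ref{H}).

\end{document}
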